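# A short proof of the sharp bound for the second conformal eigenvalue of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $\lambda_2\,\mathrm{Vol}^{2/n}<n(2\sigma_n)^{2/n}$ for every metric conformal to the round metric on $\mathbf S^n$, $n\ge2$. This is Kim's sharp form of a theorem of Petrides. The idea is to fold $\mathbf S^n$ inside a sphere of odd dimension. The topological part of the proof then reduces to counting the two zeros of an explicit quadratic map.

## 1. Introduction

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the Laplace eigenvalues of $(\mathbf S^n,g)$, and let $\sigma_n$ be the volume of the unit round $n$-sphere.

**Theorem.** *Let $n\ge2$ and let $g$ be a metric on $\mathbf S^n$ conformal to the round metric. Then*

$$\lambda_2(\mathbf S^n,g)\,\mathrm{Vol}_g(\mathbf S^n)^{2/n}\;<\;n(2\sigma_n)^{2/n}\;\le\;K_n\,n(2\sigma_n)^{2/n},\tag{1}$$

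*where*

$$K_n=\frac{n+1}{n}\left(\frac{\Gamma(n)\,\Gamma(\frac{n+1}{2})}{\Gamma(n+\frac12)\,\Gamma(\frac n2)}\right)^{2/n}.$$

### Previous results

The bound with the factor $K_n$ was proved by Nadirashvili [N] for $n=2$, by Girouard, Nadirashvili and Polterovich [GNP] for odd $n$, and by Petrides [P] for all $n$. Kim [K1] simplified the argument and removed the factor $K_n$, as conjectured in [GNP]. The constant $n(2\sigma_n)^{2/n}$ is optimal, by work of Colbois and El Soufi [CE].

The simplest previous proof that I know is Kim's. Like Petrides's proof, it rests on two auxiliary theorems.

1. The conformal centre of mass of a measure without atoms is unique and depends continuously on the measure [GNP, L].
2. Every continuous map $\phi:\mathbf S^n\to\mathbf S^n$ satisfying $\phi(-p)=R_p\phi(p)$ has nonzero degree, where $R_p$ is the reflection in $p^\perp$. Petrides [P, Claim 3] proves this by equivariant smoothing and transversality. Freitas and Laugesen [FL] prove it by equivariant smoothing and the integral formula for the degree.

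An approach of Karpukhin and Stern [KS, Lemma 4.2] avoids the first theorem, but needs an analogue of the second on $\mathbf S^{2n+1}$. They prove it with the Lefschetz–Hopf theorem. Kim [K2] reproves it by an inductive equivariant extension argument.

### What is new

Inequality (1) is known. The contribution here is a proof that needs neither auxiliary theorem, nor any other result about equivariant maps. It comes from two observations.

* **The parity of $n$ is irrelevant.** The argument of [GNP] uses that $p\mapsto R_pw$, for a fixed unit vector $w$, has nonzero degree on a sphere of odd dimension. Only the *target* of the test maps needs to have odd dimension. Enlarging the target costs nothing, because a Möbius image of $\mathbf S^n$ in a larger unit sphere has volume at most $\sigma_n$.
* **The degree can be computed by hand.** With the folds written as in (2) below, a straight-line homotopy joins the full system of orthogonality conditions to a quadratic map with exactly two zeros.

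The other ideas are borrowed. Balancing by Möbius maps is due to Hersch [H], and its use in spheres of higher dimension to Li and Yau [LY]. Folding is due to Nadirashvili [N], and the passage from the identity to a reflection through folds appears in [GNP]. Solving for the fold and the Möbius map together follows [KS]. Summing over coordinates before applying Hölder's inequality follows [EI, K1].

The only topology we use is the basic property of the Brouwer degree [D, Chapter 1].

> **Degree principle.** Let $D$ be the closure of a bounded open set in $\mathbf R^m$. Let $\Phi,\Psi:D\to\mathbf R^m$ be continuous maps joined by a homotopy with no zero on $\partial D$. Suppose that $\Psi$ is smooth, its zeros are nondegenerate, and $\sum_{\Psi(z)=0}\operatorname{sign}\det d\Psi(z)\ne0$. Then $\Phi$ has a zero.

## 2. Dilations and folds

Fix an **even** integer $N\ge n+1$. Let $B$ be the closed unit ball of $\mathbf R^N$ and let $S=\partial B$. We regard $\mathbf S^n$ as the subsphere $S\cap\mathbf R^{n+1}$. Scale $g$ to have volume $1$. In Sections 2–4, all integrals are over $\mathbf S^n$ with respect to $dv_g$.

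For $p\in S$, use the stereographic coordinate $y\in p^\perp\cup\{\infty\}$ on $S$ given by

$$y=\frac{x-(x\cdot p)p}{1+x\cdot p},\qquad x=\frac{2y+(1-|y|^2)p}{1+|y|^2}.$$

The points $p$ and $-p$ correspond to $0$ and $\infty$. The reflection $R_px=x-2(x\cdot p)p$ becomes $y\mapsto y/|y|^2$.

For $0\le r\le1$, define two maps $S\to S$ in this coordinate by

$$T_{rp}:\ y\mapsto(1-r)\,y,\qquad\qquad F_{rp}:\ y\mapsto\max\Big\{1-r,\ \frac r{|y|^2}\Big\}\,y,\tag{2}$$

each extended to $\pm p$ by continuity. For $r=0$, both maps are the identity, whatever $p$ is. Hence $T_b$ and $F_a$ are well defined for all $a,b\in B$. For $r=1$ we have

$$T_p\equiv p,\qquad F_p=R_p\qquad(p\in S).\tag{3}$$

Since $x\cdot p$ is a decreasing function of $|y|$, we also have

$$b\cdot T_b(x)\ge b\cdot x\qquad(b\in B,\ x\in S).\tag{4}$$

If $|b|<1$, then $T_b$ is a Möbius transformation of $S$. If $0<r<1$, then $F_{rp}$ is a dilation on the closed cap $|y|^2\ge r/(1-r)$ and an inversion on the closed cap $|y|^2\le r/(1-r)$. Together with the cases $r=0$ and $r=1$, this shows:

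> **(F)** Each $F_a$ is Lipschitz, and there are Möbius transformations $\alpha_1,\alpha_2$ of $S$, possibly equal, such that $F_a(x)\in\{\alpha_1(x),\alpha_2(x)\}$ for all $x$. In particular, $F_a$ is at most two-to-one.

**Lemma 1.** *If $X:\mathbf S^n\to S$ is an embedding and $h$ is a continuous function on $\mathbf S^n$, then $(b,a)\mapsto\int h\;T_b\circ F_a\circ X$ is continuous on $B\times B$.*

*Proof.* Write $a=rp$ and $b=sq$, with $r,s\in[0,1]$ and $p,q\in S$. By (2), the point $T_{sq}(F_{rp}(x))$ depends continuously on $(r,p,s,q)$ wherever $x\ne\pm p$ and $F_{rp}(x)\ne\pm q$. At any given value of the parameters, this excludes only finitely many $x$, by (F). By dominated convergence, the integral is continuous in $(r,p,s,q)$. The map $(r,p,s,q)\mapsto(sq,rp)$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map, and the lemma follows. $\square$

## 3. Orthogonality

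By Lemma 1 and (3), the map $b\mapsto\int T_b$ is continuous on $B$ and equals the identity on $\partial B$. By the degree principle it vanishes at some $c$ with $|c|<1$. This is Hersch's argument. Fix any such $c$ and put $X=T_c|_{\mathbf S^n}$, so that

$$\int X=0.$$

Our test maps are

$$u_{b,a}=T_b\circ F_a\circ X:\ \mathbf S^n\to S\subset\mathbf R^N.$$

**Lemma 2.** *For every continuous $f:\mathbf S^n\to\mathbf R$ there are $a,b\in B$, with $|b|<1$, such that*

$$\int u_{b,a}=\int f\,u_{b,a}=0.$$

*Proof.* Let $w=\int fX$. If $w=0$, take $a=b=0$. Otherwise, scale $f$ so that $|w|=1$. Define continuous maps $\Phi,\Psi:B\times B\to\mathbf R^N\times\mathbf R^N$ by

$$\Phi(b,a)=\Big(\int u_{b,a},\ \int f\,u_{b,a}\Big),\qquad \Psi(b,a)=\Big(b,\ \big(|a|^2+\tfrac14\big)w-2(a\cdot w)\,a\Big).$$

If $|b|=1$, then $\int u_{b,a}=b\ne0$ by (3). So it suffices to show that $\Phi$ has a zero. Suppose that it has none.

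We check that $H_t=(1-t)\Phi+t\Psi$ has no zero on $\partial(B\times B)$ for $0<t\le1$.

* If $|b|=1$, the first component of $H_t$ is $b\neq0$.
* If $|a|=1$ and $b\ne0$, then (3) and (4) give
$$b\cdot\int u_{b,a}=\int b\cdot T_b(R_aX)\ \ge\ b\cdot R_a\int X=0.$$
So the inner product of $b$ with the first component of $H_t$ is at least $t|b|^2>0$.
* If $|a|=1$ and $b=0$, then $u_{b,a}=R_aX$. The second component of $H_t$ is therefore $R_aw+\frac t4w$, which has norm at least $\frac34$.

It remains to count the zeros of $\Psi$. At a zero we have $b=0$ and $2(a\cdot w)a=(|a|^2+\frac14)w\neq0$. Hence $a=\tau w$ with $2\tau^2=\tau^2+\frac14$. Thus the zeros are exactly the two points $(0,\pm w/2)$.

At $a=\pm w/2$, the derivative in $a$ of the second component of $\Psi$ is

$$k\ \longmapsto\ 2(a\cdot k)\,w-2(k\cdot w)\,a-2(a\cdot w)\,k=\mp k.$$

So $d\Psi=\operatorname{diag}(I_N,\mp I_N)$ at the two zeros. **Since $N$ is even, both determinants equal $1$.** By the degree principle $\Phi$ has a zero, a contradiction. $\square$

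## 4. The eigenvalue estimate

Let $f$ be an eigenfunction for $\lambda_1$, and let $u=u_{b,a}$ be given by Lemma 2. The $N$ components of $u$ are Lipschitz and orthogonal to both $1$ and $f$. Apply the Rayleigh principle to each component and sum. Since $|u|=1$ and $g$ has volume $1$, Hölder's inequality gives

$$\lambda_2=\lambda_2\int|u|^2\le\int|du|_g^2\le\Big(\int|du|_g^n\Big)^{2/n}.\tag{5}$$

By (F), at every point $u$ equals one of the two maps $\gamma_i=T_b\circ\alpha_i\circ X$, $i=1,2$. Each $\gamma_i$ is the restriction to $\mathbf S^n$ of a Möbius transformation of $S$. It therefore maps $(\mathbf S^n,g)$ conformally and diffeomorphically onto a round $n$-sphere contained in $S$. Such a sphere has radius at most $1$. Writing the metric induced by $\gamma_i$ as $\rho_i^2g$, with $\rho_i>0$, we get

$$|d\gamma_i|_g^2=n\rho_i^2,\qquad\int\rho_i^n=\mathrm{Vol}\big(\gamma_i(\mathbf S^n)\big)\le\sigma_n.$$

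The differentials of two Lipschitz maps agree almost everywhere on the set where the maps agree. Hence, almost everywhere,

$$|du|_g^n\le n^{n/2}\max(\rho_1^n,\rho_2^n)<n^{n/2}(\rho_1^n+\rho_2^n).$$

Integrating gives $\int|du|_g^n<2n^{n/2}\sigma_n$. By (5),

$$\lambda_2<n(2\sigma_n)^{2/n},$$

which is the first inequality in (1).

## 5. The constant $K_n$

The second inequality in (1) says that $K_n\ge1$. Let $\langle\cdot\rangle$ denote the average over the round sphere $\mathbf S^n$. Then

$$\big\langle(1-x_1^2)^{n/2}\big\rangle=\frac{\int_0^\pi\sin^{2n-1}\theta\,d\theta}{\int_0^\pi\sin^{n-1}\theta\,d\theta}=\frac{\Gamma(n)\,\Gamma(\frac{n+1}2)}{\Gamma(n+\frac12)\,\Gamma(\frac n2)}.$$

Since $n\ge2$ and $\langle x_1^2\rangle=\frac1{n+1}$, Hölder's inequality gives

$$K_n=\frac{n+1}n\big\langle(1-x_1^2)^{n/2}\big\rangle^{2/n}\ge\frac{n+1}n\big\langle1-x_1^2\big\rangle=1.$$

This completes the proof of the Theorem. $\blacksquare$

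## 6. Remarks

**The role of parity.** For general $N$, the signed count of the zeros of $\Psi$ is $1+(-1)^N$. If $n$ is even and one folds within $\mathbf S^n$ itself, so that $N=n+1$, the two zeros cancel. This is the obstruction that confined [GNP] to odd dimensions. One extra coordinate removes it.

**Other manifolds.** Lemmas 1 and 2 hold, with the same proofs, for an immersion of any closed connected manifold $M^n$ into $S$, because such an immersion has finite fibres. For a conformal immersion $\phi$, the argument of Section 4 then gives

$$\lambda_2(M,g)\,\mathrm{Vol}_g(M)^{2/n}<n\Big(2\sup_\gamma\mathrm{Vol}\big(M,(\gamma\circ\phi)^*g_S\big)\Big)^{2/n}.$$

Here $g_S$ is the round metric and $\gamma$ ranges over the Möbius group of $S$. This is the conformal volume bound of [KS] for surfaces, and of Eddaoudi and Girouard [EG] in all dimensions.
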